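# Extension of traces for Sobolev maps on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the compact Riemannian manifolds $\mathcal N$ for which every boundary map of finite Gagliardo energy on the vertical half-space of the Heisenberg group $\mathbb H^n$ is the trace of an $\mathcal N$-valued map whose horizontal gradient is in $L^p$, for all $n\ge1$ and $1<p<2n+2$. The condition on the homotopy groups of $\mathcal N$ is the Euclidean one when $p<n+1$, and it is shifted by one degree when $p\ge n+2$. In between, some homotopy groups have to be finite, but none has to vanish.

## 1. Introduction

The Heisenberg group $\mathbb H^n$ is the space $\mathbb R^n\times\mathbb R^n\times\mathbb R$ with the product
$$(x,y,t)(x',y',t')=\bigl(x+x',\,y+y',\,t+t'+\tfrac12(x\cdot y'-y\cdot x')\bigr).$$
The horizontal gradient $D_H$ is formed by the fields $X_j=\partial_{x_j}-\frac12y_j\partial_t$ and $Y_j=\partial_{y_j}+\frac12x_j\partial_t$. They span the kernel of $\theta=d\tau-x\cdot dy$, where $\tau=t+\frac12x\cdot y$. We write $d$ for the Carnot–Carathéodory distance, $\delta_r(x,y,t)=(rx,ry,r^2t)$ for the dilations, and $Q=2n+2$ for the homogeneous dimension.

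We work on the half-space $\Omega=\{x_1>0\}$. Its boundary $\Sigma=\{x_1=0\}$ is a subgroup isomorphic to $\mathbb H^{n-1}\times\mathbb R$, the second factor being generated by $Y_1$. For $\xi\in\Sigma$ we set $(\xi,s)=\xi\exp(sX_1)$, so that $s=x_1$ and $X_1=\partial_s$. A function $U$ with $D_HU\in L^p(\Omega)$ has a trace $\operatorname{tr}U=\lim_{s\to0}U(\cdot,s)$ in $L^p_{\rm loc}(\Sigma)$. The subelliptic versions [DGN, MM, St] of Gagliardo's theorem [Ga] describe traces by means of the energy
$$[u]^p=\int_\Sigma\int_\Sigma\frac{|u(\xi)-u(\xi')|^p}{d(\xi,\xi')^{Q+p-2}}\,d\xi\,d\xi'.$$

Let $\mathcal N\subset\mathbb R^\nu$ be a compact connected Riemannian manifold without boundary. We denote by $\dot W^{1,p}(\Omega,\mathcal N)$ the set of maps $U\colon\Omega\to\mathcal N$ with $D_HU\in L^p(\Omega)$. The *extension problem* asks whether every $u\colon\Sigma\to\mathcal N$ with $[u]<\infty$ is the trace of such a map. It decides whether the Dirichlet problem for subelliptic $p$-harmonic maps [HS, JX] has a competitor for every boundary datum.

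On the Euclidean half-space of dimension $m>p$, the problem has been solved.

- There is a *topological obstruction* when $\pi_{\lfloor p\rfloor-1}(\mathcal N)$ is nontrivial [BD, HL].
- There is an *analytical obstruction* when one of the groups $\pi_1(\mathcal N),\dots,\pi_{\lfloor p\rfloor-1}(\mathcal N)$ is infinite [B, BD]; see also [MiVS].
- Hardt and Lin [HL] constructed extensions when all these groups vanish, and Van Schaftingen [VS] proved that there is no further obstruction.

To our knowledge, the problem has remained open on every Heisenberg group. The Euclidean arguments use that a cell of dimension $i$ has Hausdorff dimension $i$, whereas in $\mathbb H^n$ the smallest Hausdorff dimension of a smooth $i$-cell is
$$w(i)=\begin{cases}i&\text{if }i\le n,\\ i+1&\text{if }i>n\end{cases}$$
(see [Gr]). Let $k$ be the largest integer with $w(k)\le p$, that is,
$$k=\lfloor p\rfloor\quad\text{if }p<n+1,\qquad k=\lfloor p\rfloor-1\quad\text{if }p\ge n+1.$$
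We obtain the following characterization.

**Theorem 1.1.** *Let $n\ge1$ and $1<p<2n+2$. The following statements are equivalent.*

1. *Every measurable $u\colon\Sigma\to\mathcal N$ with $[u]<\infty$ is the trace of a map $U\in\dot W^{1,p}(\Omega,\mathcal N)$.*
2. *There is a constant $C$ such that every such $u$ has such an extension with $\int_\Omega|D_HU|^p\le C[u]^p$.*
3. *The groups $\pi_1(\mathcal N),\dots,\pi_{k-1}(\mathcal N)$ are finite and, unless $n+1\le p<n+2$, the group $\pi_{k-1}(\mathcal N)$ is trivial.*

Condition (3) is empty when $k=1$. On $\mathbb H^1$, all traces thus extend for every target when $p<3$, in particular for the Dirichlet energy. When $3\le p<4$, they all extend exactly for simply connected targets.

We call $n+1\le p<n+2$ the *exceptional range*. It has no Euclidean counterpart. For instance, on $\mathbb H^2$ with $\mathcal N=\mathbb{RP}^2$, all traces extend if and only if $p\in(1,2)\cup[3,4)$. In this range, a horizontal $(n-1)$-sphere in $\Sigma$ can be slid to infinity along $Y_1$ without meeting a singularity of $u$. This uses the global geometry of $\Sigma$, and we make no claim about bounded domains.

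To prove (3) $\Rightarrow$ (2), we build the extension on the $k$-skeleton of a randomly translated triangulation (Section 3) and compose it with a singular map from $\Omega$ to that skeleton. The scheme of translated skeletons followed by a homogeneous extension appears in [MaVS], and the use of finite homotopy groups to obtain uniform Lipschitz bounds comes from [VS] (see also [FW]). When $p\ge n+1$, homogeneous extensions have infinite energy. We replace them in Section 2 by maps with a horizontal singular set, using Young's idea [Y] of counting intersections with horizontal dual cells. The implication (1) $\Rightarrow$ (3) is proved in Section 4, and (2) $\Rightarrow$ (1) is trivial.

Throughout the paper, $\Pi$ is the nearest point projection onto $\mathcal N$, which is smooth on the $2\eta$-neighbourhood of $\mathcal N$ for some $\eta>0$. The word *bounded* refers to bounds depending only on $n$, $p$ and $\mathcal N$. We set
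$$\ell=k-1\quad\text{in the exceptional range},\qquad \ell=k-2\quad\text{otherwise}.$$
Then $\ell\le p-2$ and $\ell\le 2n-2$.

## 2. Projection onto a skeleton

### 2.1. Horizontal fillings

A *flat* is a left translate of an isotropic linear subspace of $\mathbb R^{2n}\times\{0\}$. It is an affine subspace on which $\theta$ vanishes. A piecewise linear (PL) map is *horizontal* if it sends each simplex of some triangulation into a flat. We need a PL version of the horizontal filling theorems of [Gr, WY].

**Lemma 2.1.** *If $0\le j\le n-1$, every horizontal PL map $\mathbb S^j\to\Omega$ has a horizontal PL extension $\mathbb B^{j+1}\to\Omega$.*

*Proof.* Let $\mathcal P$ be the order complex of the set of flats meeting $\Omega$, ordered by inclusion. We first show that $\mathcal P$ is $(n-1)$-connected.

The link of a zero-dimensional flat is the complex of nonzero isotropic subspaces of $\mathbb R^{2n}$, which is $(n-2)$-connected by the Solomon–Tits theorem [AB]. Hence a map $\mathbb S^j\to\mathcal P$ is homotopic to a map into the complex spanned by a finite family $\mathcal F$ of flats of positive dimension. In each $F\in\mathcal F$, we choose a line meeting $\Omega$.

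For $o\in\Omega$, consider the affine hyperplane $H_o=o\,(\mathbb R^{2n}\times\{0\})$. If $o=(e_1,\Lambda e_1,\Lambda/2)$, its equation is $x_1=1+(y_1-2t)/\Lambda$. For large $\Lambda$, it thus cuts transversally, at a point of $\Omega$, every chosen line on which $x_1$ is not constant. The other lines are contained in $\Omega$, and they also meet $H_o$ after a generic small perturbation of $o$.

The affine span of $o$ and $F\cap H_o$ is a flat. Indeed, after translating $o$ to the origin, the symplectic product of any two points of $F\cap H_o$ vanishes. The order-preserving maps
$$F\ \supset\ F\cap H_o\ \subset\ \operatorname{span}(o,F\cap H_o)\ \supset\ \{o\}$$
therefore contract the complex of $\mathcal F$ in $\mathcal P$.

Now let $\phi\colon\mathbb S^j\to\Omega$ be horizontal PL. Assigning to each simplex the affine span of its image gives a simplicial map from the barycentric subdivision to $\mathcal P$. By relative simplicial approximation, it extends to a triangulated ball. We send each boundary vertex to its image under $\phi$, and each interior vertex to a point of $\Omega$ in its flat. The affine interpolation sends every simplex into the largest flat attached to its vertices, and into the convex set $\Omega$. ∎

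Since a compact set can be translated into $\Omega$, the lemma also holds in $\mathbb H^n$. By the product structure, it holds in $\Sigma$ for $j\le n-2$.

### 2.2. Whitney triangulations

Let $G$ be the group of maps $z\mapsto g\delta_rz$ with $g\in\Sigma$ and $r>0$. These maps are affine and preserve flats. The group $G$ acts simply transitively on $\Omega$ by isometries of the *Whitney metric*
$$s^{-2}(|dx|^2+|dy|^2)+s^{-4}\theta^2.$$
We mark norms, distances and balls in this metric by the index $W$.

Let $\Gamma=\{(x,y,t)\in\Sigma: x,y\in\mathbb Z^n,\ 2t\in\mathbb Z\}$ and $\Gamma_m=\delta_{2^m}\Gamma$. We take a $\Gamma$-invariant triangulation of $\{1\le s\le2\}$ by affine simplices. Overlaying finitely many periodic triangulations, we find a $\Gamma$-invariant subdivision of its top face whose image under $\delta_{1/2}$ subdivides its bottom face. We extend these two subdivisions by coning and call the result $\mathcal K_0$.

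Given cosets $g_m\Gamma_m$, $m\in\mathbb Z$, with $g_{m+1}\Gamma_m=g_m\Gamma_m$, the *levels* $g_m\delta_{2^m}\mathcal K_0$ fit together into a triangulation $\mathcal K$ of $\Omega$. We call it a *Whitney triangulation*. We write $\mathcal K^{(i)}$ for its $i$-skeleton and set $r_\sigma=\min_\sigma s$ for each simplex $\sigma$.

Two properties hold uniformly over all Whitney triangulations.

- **(F)** For each radius, the families of simplices meeting a Whitney ball of that radius fall into finitely many classes under $G$.
- **(C)** A subcomplex of bounded Whitney diameter is contractible within a larger subcomplex of bounded Whitney diameter.

Property (F) follows from periodicity. Property (C) holds because taking convex hulls commutes with $G$.

No nontrivial element of $G$ preserves a simplex, as it would fix its barycentre. We can therefore define maps on $\mathcal K$ *equivariantly*, by induction on the dimension, making one choice for each of the finitely many classes of simplices.

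### 2.3. The singular projection

**Proposition 2.2.** *For every Whitney triangulation $\mathcal K$, there is a map $R\colon\Omega\to\mathcal K^{(k)}$ with $D_HR\in L^p_{\rm loc}(\Omega)$ such that $d_W(R(z),z)\le C$ almost everywhere and*
$$\int_T|D_HR|_W^p\le Cr_T^{Q-p}\tag{2.1}$$
*for every simplex $T$ of dimension $2n+1$.*

*Proof.* If $p<n+1$, then $p<k+1$. The composition of the radial projections from the barycentres of the simplices of dimension greater than $k$ then belongs locally to the Euclidean space $W^{1,p}$, and (2.1) follows by scaling. We assume henceforth that $p\ge n+1$, so that $n\le k\le 2n$ and $p<k+2$.

**Step 1. A horizontal dual skeleton.** Let $\sigma^*$ be the cell dual to $\sigma$ in the barycentric subdivision $\mathcal K'$. By Lemma 2.1, there is an equivariant PL map $f\colon\Omega\to\Omega$ that fixes the vertices of $\mathcal K'$ and is horizontal on its $n$-skeleton. It lies at bounded Whitney distance from the identity.

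If $k=1$, so that $n=1$, we choose $f$ differently, as a PL homeomorphism. A graph in $\mathbb H^1$ can be made Legendrian by an isotopy supported in any given neighbourhood, by modifying it first near its vertices and then along its edges [OP, Proposition 3.2 and its proof]. A Legendrian arc can in turn be replaced by a horizontal polygon that is close to it in the Lipschitz norm: one inscribes a fine polygon in its projection to $\mathbb R^2$ and bends each side slightly to restore the enclosed area. We apply this to the $1$-skeleton of $\mathcal K'$, making one choice for each configuration in (F).

In both cases, $f$ has boundedly many affine pieces on each simplex. Let $S$ be the union of the sets $f(\sigma^*)$ with $\dim\sigma=k+1$, and let $\rho=\min\{s,d(\cdot,S)\}$. The set $S$ consists of horizontal simplices of dimension at most $2n-k\le n$. Hence
$$|T\cap\{\rho<\varepsilon r_T\}|\le C\varepsilon^{k+2}r_T^Q,\qquad\text{and so}\qquad\int_T\rho^{-p}\le Cr_T^{Q-p}.\tag{2.2}$$

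**Step 2. The nerve of the complement.** We fix a small $\varepsilon>0$ and take a Whitney cover of $\Omega\setminus S$ by balls $B_a=B(z_a,\varepsilon\rho(z_a))$ of bounded overlap, whose halves still cover. Its nerve $\mathcal W$ has bounded degree; we give its simplices unit size. A partition of unity defines a map $\alpha\colon\Omega\setminus S\to\mathcal W$ with $|D_H\alpha|\le C/\rho$.

Let $\beta\colon\mathcal W\to\Omega$ be affine on simplices and send each vertex $a$ to a point close to $z_a$, in general position with respect to the affine pieces of $f$. The convex hull of $B(z,r)$ is contained in $B(z,Cr)$. So if $\varepsilon$ is small, then $\beta(\mathcal W)\cap S=\emptyset$ and $\beta$ has a simplicial approximation $\Psi_0\colon\mathcal W\to\mathcal K$.

**Step 3. Lowering the dimension.** We construct a map $\Psi\colon\mathcal W^{(k+1)}\to\mathcal K^{(k)}$ with bounded Lipschitz constant on each simplex, at bounded Whitney distance from $\beta$.

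Assume first that $k\ge2$. For a simplex $\varsigma$ of $\mathcal W^{(k+1)}$, let
$$\phi(\varsigma)=\sum_{\dim\sigma=\dim\varsigma}I(\beta_\#\varsigma,f_\#\sigma^*)\,\sigma,$$
where $I$ is the intersection number. With the usual orientations, $\phi$ is a chain map. It preserves the augmentation, because $f$ is properly homotopic to the identity. It vanishes in degree $k+1$, because $\beta(\mathcal W)$ avoids $S$.

Two affine simplices of complementary dimensions in general position meet at most once. Thus $\phi(\varsigma)$ is *controlled*: it has bounded coefficients and is supported at bounded Whitney distance from $\beta(\varsigma)$. By (F) and (C), a controlled reduced cycle bounds a controlled chain. Induction on the degree therefore gives a controlled chain homotopy $J$ such that
$$\phi-\Psi_{0\#}=\partial J+J\partial.$$

We set $\Psi=\Psi_0$ on $\mathcal W^{(k-1)}$. On a $k$-simplex $\varsigma$, we modify $\Psi_0$ in the interior by inserting the boundaries of the $(k+1)$-simplices of $J\varsigma$, so that $\Psi_\#\varsigma=\Psi_{0\#}\varsigma+\partial J\varsigma$. If $\dim\varsigma=k+1$, then
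$$\Psi_\#\partial\varsigma=\partial(\Psi_{0\#}\varsigma+J\partial\varsigma)=\partial(\phi\varsigma-\partial J\varsigma)=0.$$

Hence $\Psi|_{\partial\varsigma}$ is homologically trivial in a $k$-dimensional subcomplex $P$ of bounded diameter. By (C) and cellular approximation, $P^{(k-1)}$ is contractible in a larger $k$-dimensional subcomplex $P'$ of bounded diameter. The inclusion $P\subset P'$ then factors up to homotopy through the wedge of $k$-spheres $P/P^{(k-1)}$. As $k\ge2$, the Hurewicz theorem shows that $\Psi|_{\partial\varsigma}$ is null-homotopic in $P'$, and we extend $\Psi$ over $\varsigma$.

By (F), only finitely many data occur at each stage up to $G$. Choosing one Lipschitz map for each of them gives the uniform bounds.

If $k=1$, the sets $f(\sigma^*)$ form a cell decomposition of $\Omega$. We send a vertex $a$ to the vertex $\sigma$ such that $\beta(a)\in f(\sigma^*)$. We send an edge to the edge path recording the two-dimensional cells $f(\sigma^*)$ that its image under $\beta$ crosses; this path has bounded length. Since $f^{-1}(\Omega\setminus S)$ retracts onto $\mathcal K^{(1)}$, the boundary of a triangle is sent to a null-homotopic loop of this graph. Such a loop contracts within its own image, and we conclude as before.

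**Step 4. Conclusion.** We push $\alpha$ into $\mathcal W^{(k+1)}$ by radial projections, in decreasing order of dimension, with the averaging argument of [HL, Section 6]. In a simplex of dimension at least $k+2>p$, the projection from a centre $c$ in the middle half has derivative at most $C/|\cdot-c|$, and the average of $|\cdot-c|^{-p}$ over $c$ is bounded. For a suitable $c$, the energy on the preimage of the simplex is therefore multiplied by a bounded factor. The composition is a Sobolev map, being the weak limit of the compositions with Lipschitz truncations of the projection.

Since $\mathcal W$ has bounded degree, we obtain $\alpha'\colon\Omega\setminus S\to\mathcal W^{(k+1)}$ such that $\alpha'(z)$ lies in the smallest closed simplex containing $\alpha(z)$, and
$$\int_{B_a}|D_H\alpha'|^p\le C\rho(z_a)^{Q-p}.$$
We set $R=\Psi\circ\alpha'$. Summing over $a$ and using (2.2), we get (2.1) on $T\setminus S$. Finally, $R$ is locally bounded and $|T\cap\{\rho<\varepsilon\}|=o(\varepsilon)$, so a cut-off argument shows that $R$ is weakly differentiable across $S$. ∎

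## 3. Construction of the extension

We prove that (3) implies (2). Let $u\colon\Sigma\to\mathcal N$ satisfy $[u]<\infty$. We fix $\varphi\in C_c^\infty(\Sigma)$ with integral $1$ and set
$$v(\xi,s)=\int_\Sigma u(\xi\,\delta_s\xi')\varphi(\xi')\,d\xi'.$$
Let $\omega(\xi,s)^p$ be the mean of $|u(\xi')-u(\xi'')|^p$ over $\xi',\xi''\in\Sigma\cap B(\xi,\Lambda s)$. Given $D$, we have for $\Lambda$ large enough
$$\operatorname{dist}(v(z'),\mathcal N)+|Dv(z')|_W\le C\omega(z)\qquad\text{if }d_W(z,z')\le D.\tag{3.1}$$
We take $D$ large compared with the displacement in Proposition 2.2 and with the Whitney diameters of the simplices. By Fubini's theorem,
$$\int_\Omega\omega^ps^{-p}\le C[u]^p.\tag{3.2}$$

Let $A=\{\operatorname{dist}(v,\mathcal N)\ge\eta\}$, and let $\mathcal A$ be a maximal $1$-separated subset of $A$ for $d_W$. By (3.1) and (3.2),
$$\sum_{a\in\mathcal A}s(a)^{Q-p}\le C[u]^p.\tag{3.3}$$
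In particular, $A\cap\{s\ge\varepsilon\}$ is relatively compact in $\Omega$ for every $\varepsilon>0$.

### 3.1. From the boundary map to continuous maps on a skeleton

The first step needs no assumption on $\mathcal N$.

**Proposition 3.1.** *There exist a Whitney triangulation $\mathcal K$ and a subcomplex $\mathcal L\subset\mathcal K^{(k)}$, disjoint from $A$, such that*
$$\sum_{\sigma\in\mathcal K^{(k)},\ \sigma\notin\mathcal L}r_\sigma^{Q-p}\le C[u]^p,\tag{3.4}$$
*and such that for every finite subcomplex $P\subset\mathcal K^{(\ell+1)}$, the restriction of $\Pi\circ v$ to $P\cap\mathcal L^{(\ell)}$ has a continuous extension $P\to\mathcal N$.*

*Proof.* If $\ell=-1$, we remove the simplices meeting $A$ and apply (3.3). Let $\ell\ge0$. We choose $\mathcal K$ at random, with each $g_m\Gamma_m$ uniformly distributed in $\Sigma/\Gamma_m$. This is possible because the invariant probability measures of these quotients form a projective system.

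**Step 1. Cones over simplices.** By Lemma 2.1, there is an equivariant PL map $\psi\colon\mathcal K\to\Sigma$ that sends each vertex $(\xi,s)$ to $\xi$ and is horizontal on $\mathcal K^{(n-1)}$. Set $w_i=i$ for $i\le n-1$ and $w_i=i+1$ for $i\ge n$. If $\dim\sigma=i$, then $\psi(\sigma)$ is covered by $C(r_\sigma/\varepsilon)^{w_i}$ balls of radius $\varepsilon\le r_\sigma$. The definition of $\ell$ gives
$$w_\ell\le p-2,\qquad\text{and}\qquad w_{\ell+1}\le p-1\ \text{ outside the exceptional range}.\tag{3.5}$$

We move each point $z=(\xi,s)$ of $\sigma$ first to $(\psi(z),s)$, linearly in the variable $\xi$, and then down through the points $(\psi(z),s')$ with $0<s'\le s$. Let $Z_\sigma\subset\Omega$ be the set swept out.

Fix $a\in\mathcal A$ and a level $m$, and put $r=2^m$. We claim that the expected number of $i$-simplices $\sigma$ of level $m$ such that $Z_\sigma$ meets $B_W(a,1)$ is zero if $s(a)>Cr$, and is otherwise at most
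$$C\,(s(a)/r)^{Q-1-w_i}.\tag{3.6}$$
This is clear when $s(a)\ge r/C$. For smaller $s(a)$, the set $\psi(\sigma)$ has to come within $Cs(a)$ of the $\Sigma$-component of $a$. For a fixed simplex, the translations $g\in\Sigma$ that achieve this have measure at most $C(r/s(a))^{w_i}s(a)^{Q-1}$. There are boundedly many simplices modulo $\Gamma_m$, and the volume of $\Sigma/\Gamma_m$ is comparable to $r^{Q-1}$. This proves the claim.

**Step 2. The subcomplex $\mathcal L$.** Let $\mathcal L$ consist of the simplices of $\mathcal K^{(k)}$ that avoid $A$ and whose faces $\sigma$ of dimension at most $\ell$ all satisfy $Z_\sigma\cap A=\emptyset$. Since $\mathcal K$ has bounded degree, (3.3), (3.5) and (3.6) bound the expectation of the sum in (3.4) by
$$C\sum_{a\in\mathcal A}s(a)^{Q-p}\Bigl(1+\sum_{2^m\ge s(a)/C}(s(a)/2^m)^{p-1-w_\ell}\Bigr)\le C[u]^p.$$

**Step 3. Extension outside the exceptional range.** Here $Q-1-w_{\ell+1}\ge Q-p$. By (3.3) and (3.6), almost surely each $Z_\sigma$ with $\dim\sigma\le\ell+1$ meets only finitely many of the balls $B_W(a,1)$. We fix a triangulation with this property that satisfies (3.4).

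Given $P$, the map $z\mapsto\Pi(v(\psi(z),\varepsilon))$ is then defined and continuous on $P$ for small $\varepsilon$. On $P\cap\mathcal L^{(\ell)}$, it is homotopic to $\Pi\circ v$ through the sets $Z_\sigma$. The homotopy extension property gives the conclusion.

**Step 4. Extension in the exceptional range.** Here $\ell=n-1$. For $\dim\sigma\le n-1$, let
$$Z'_\sigma=\{(\psi(z)\exp(\lambda Y_1),s):z\in\sigma,\ \lambda\in\mathbb R,\ s>0\}.$$
We label the simplices of level $m$ by taking $g_m$ uniformly distributed in a bounded fundamental domain.

Project $\Sigma$ onto $\mathbb H^{n-1}$, which has homogeneous dimension $2n$. The projection of $\psi(\sigma)$ is horizontal, of dimension at most $n-1$. So for $s(a)\le1$, the probability that $Z'_\sigma$ meets $B_W(a,1)$ is at most $C_\sigma s(a)^{n+1}$. As $n+1\ge Q-p$, these probabilities are summable by (3.3). Almost surely, each $Z'_\sigma$ therefore avoids $A$ below some positive height. We fix a triangulation with this property that satisfies (3.4).

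Given $P$ and a small $\varepsilon$, the maps
$$z\mapsto\Pi\bigl(v(\psi(z)\exp(\lambda Y_1),\varepsilon)\bigr),\qquad\lambda\ge0,$$
form a homotopy on $P^{(\ell)}$. For large $\lambda$ they are defined on all of $P$, because $A\cap\{s=\varepsilon\}$ is compact. We conclude as in Step 3. ∎

### 3.2. From continuous maps to Lipschitz maps

**Lemma 3.2.** *For every $i\ge1$ and $L>0$, there is a constant $L'$ with the following property. Let $\Delta$ be the standard $i$-simplex, and let $V\colon\Delta\to\mathcal N$ be continuous and $L$-Lipschitz on $\partial\Delta$. Then $V|_{\partial\Delta}$ has an $L'$-Lipschitz extension to $\Delta$. If $\pi_i(\mathcal N)$ is finite, this extension can be taken homotopic to $V$ relative to $\partial\Delta$.*

*Proof.* By the Arzelà–Ascoli theorem, the set of $L$-Lipschitz maps $\partial\Delta\to\mathcal N$ that have a continuous extension contains a finite $\eta$-net. For each map of the net we fix a Lipschitz extension. If $\pi_i(\mathcal N)$ is finite, we fix one in each of the finitely many relative homotopy classes of extensions.

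We join $V|_{\partial\Delta}$ to a nearby map of the net by linear interpolation followed by $\Pi$. Inserting this Lipschitz homotopy in a collar gives a bijection between the relative homotopy classes of extensions of the two maps. ∎

**Proposition 3.3.** *If (3) holds, there is a map $V\colon\mathcal K^{(k)}\to\mathcal N$ that is equal to $\Pi\circ v$ on $\mathcal L$ and is $C$-Lipschitz on each simplex for the Whitney metric.*

*Proof.* By (F), the simplices are uniformly bi-Lipschitz to standard ones. By (3.1), $\Pi\circ v$ is $C$-Lipschitz on the simplices of $\mathcal L$.

Let $P\subset\mathcal K^{(k)}$ be a finite subcomplex. We start from the map on $P^{(\ell+1)}$ given by Proposition 3.1. For $i=1,\dots,\ell$ in turn, the group $\pi_i(\mathcal N)$ is finite. By Lemma 3.2, we can deform the map on each $i$-simplex outside $\mathcal L$, relative to its boundary, into a $C$-Lipschitz map. We extend this homotopy to $P^{(\ell+1)}$, keeping it constant on $\mathcal L^{(\ell)}$.

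We next redefine the map on the $(\ell+1)$-simplices. On those of $\mathcal L$ we take $\Pi\circ v$. On the others we use the first part of Lemma 3.2, or any value if they are vertices. In the exceptional range, $\ell+1=k$ and we are done. Otherwise $k=\ell+2$ and $\pi_{k-1}(\mathcal N)$ is trivial, so we can treat the $k$-simplices in the same way.

The bounds do not depend on $P$. The Arzelà–Ascoli theorem and a diagonal argument give $V$. ∎

### 3.3. From the skeleton to the half-space

*Proof of (3) $\Rightarrow$ (2).* We set $U=V\circ R$, with $R$ given by Proposition 2.2. Let $T$ be a simplex of dimension $2n+1$.

Suppose that all simplices of $\mathcal K^{(k)}$ lying within the displacement bound of $R$ from $T$ belong to $\mathcal L$. Then $U=\Pi\circ v\circ R$ on $T$, and (2.1) and (3.1) give
$$\int_T|D_HU|^p+|U-v|^ps^{-p}\le Cr_T^{Q-p}\inf_T\omega^p\le C\int_T\omega^ps^{-p}.$$
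For any other $T$, the left-hand side is at most $Cr_T^{Q-p}$, by (2.1) and Proposition 3.3. Summing with the help of (3.2) and (3.4), we obtain
$$\int_\Omega|D_HU|^p+|U-v|^ps^{-p}\le C[u]^p.$$
In particular, $U(\cdot,s)-v(\cdot,s)\to0$ in $L^p(\Sigma)$ along some sequence $s\to0$. Since $v(\cdot,s)\to u$ in $L^p_{\rm loc}(\Sigma)$, we have $\operatorname{tr}U=u$. ∎

## 4. The obstructions

We now prove that (1) implies (3).

### 4.1. Regularization along generic cells

Let $U\in\dot W^{1,p}(\Omega,\mathcal N)$ and $u=\operatorname{tr}U$. We fix $\varphi\in C_c^\infty(B(\exp(2X_1),1))$ with integral $1$. For $z\in\overline\Omega$, we set
$$U_\varepsilon(z)=\int U(z\,\delta_\varepsilon z')\varphi(z')\,dz',\qquad e_\varepsilon(z)=\varepsilon^{p-Q}\int_{\Omega\cap B(z,8\varepsilon)}|D_HU|^p.$$
The Poincaré inequality on Carnot–Carathéodory balls [J] gives
$$\operatorname{dist}(U_\varepsilon,\mathcal N)+\varepsilon|D_HU_\varepsilon|+\varepsilon^2|\partial_tU_\varepsilon|+\varepsilon|\partial_\varepsilon U_\varepsilon|\le C\min\{1,e_\varepsilon^{1/p}\}.\tag{4.1}$$
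If $s\le\varepsilon$ and $u$ is continuous on $\Sigma\cap B(\xi,8\varepsilon)$, integration along $X_1$ gives
$$|U_\varepsilon(\xi,s)-u(\xi)|\le Ce_\varepsilon(\xi,s)^{1/p}+\sup_{\Sigma\cap B(\xi,8\varepsilon)}|u-u(\xi)|.\tag{4.2}$$
We also note that for $z,z'\in\overline\Omega$,
$$|\{g\in\Sigma:d(gz,z')<9\varepsilon\}|\le C\varepsilon^{Q-1}\,\mathbf 1_{\{|s(z)-s(z')|<9\varepsilon\}}.\tag{4.3}$$

We say that a compact set $\Delta\subset\overline\Omega$ has *weight* $w$ if, for all $s_0$ and all $\varepsilon\le1$, the set $\Delta\cap\{|s-s_0|\le\varepsilon\}$ is covered by $C\varepsilon^{1-w}$ balls of radius $\varepsilon$.

**Lemma 4.1.** *If $\Delta$ has weight $w\le p$, there is a sequence $\varepsilon_j\to0$ such that $\sup_{g\Delta}e_{\varepsilon_j}\to0$ for almost every $g\in\Sigma$.*

*Proof.* Define $e'_\varepsilon$ like $e_\varepsilon$, with radius $9\varepsilon$, and fix $\lambda>0$. Let $O_\varepsilon$ be the union of the sets $\Omega\cap B(z,9\varepsilon)$ such that $e'_\varepsilon(z)\ge\lambda$. By Vitali's lemma, $|O_\varepsilon|=O(\varepsilon^p)$.

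If $\sup_{g\Delta}e_\varepsilon\ge\lambda$, then $e'_\varepsilon(gz)\ge\lambda$ for some $z$ in a fixed maximal $\varepsilon$-separated subset of $\Delta$. Summing over these points and using (4.3), we get
$$|\{g\in\Sigma:\sup_{g\Delta}e_\varepsilon\ge\lambda\}|\le\frac{C\varepsilon^{p-w}}{\lambda}\int_{O_\varepsilon}|D_HU|^p\longrightarrow0.$$
Convergence in measure yields the sequence. ∎

### 4.2. Test maps and test cells

Fix $1\le i\le2n$.

- If $i\le n$, let $\mathbb G=\mathbb R^i$, with its usual dilations, and let $\varpi$ be the identity.
- If $i>n$, let $\mathbb G=\mathbb H^{i-1}$, written in coordinates $(a,b,T)$ in which the product is $(a+a',b+b',T+T'+a\cdot b')$ and the contact form is $dT-a\cdot db$. Let $\varpi(a,b,T)=(b,T)\in\mathbb R^i$.

On the closed unit ball $\mathbb B^i$, let $h(\zeta)=1-|\zeta|^2$ if $i\ge2$ and $h(\zeta)=1-|\zeta|$ if $i=1$.

**Lemma 4.2.** *There exist a smooth map $\Phi\colon\Sigma\to\mathbb G$, vanishing outside a compact set, and a $C^1$ map $\gamma\colon\mathbb B^i\to\Sigma$, smooth if $i\ge2$, such that:*

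- *$\Phi$ is Lipschitz for the Carnot–Carathéodory distances and preserves horizontal vectors;*
- *$\varpi\circ\Phi\circ\gamma$ is an embedding;*
- *if $i\le n$, the map $c(\zeta)=(\gamma(\zeta),h(\zeta))$ is horizontal.*

*Proof.* Let $i\le n$. We choose $F$ with $\partial_1F=h$ and define $c(\zeta)$ by
$$y=(\zeta,0),\qquad x=(\nabla F(\zeta),0),\qquad\tau=F(\zeta).$$
Then $c^*\theta=0$ and $s(c(\zeta))=h(\zeta)$. We let $\gamma$ be the $\Sigma$-component of $c$. We take $\Phi=\chi\,(y_1,\dots,y_i)$, where the cut-off function $\chi$ equals $1$ near $\gamma(\mathbb B^i)$.

Let $i>n$. We choose $\lambda\in C_c^\infty(\Sigma)$ equal to $1+y_1$ near the origin, and $\chi\in C_c^\infty(\Sigma)$ equal to $1$ near the support of $\lambda$. We define $\Phi=(a,b,T)$ by $T=\lambda\tau$ and
$$(a_j,b_j)=\begin{cases}(\chi\tau,\ \lambda)&\text{if }j=1,\\(\lambda x_j,\ \chi y_j)&\text{if }2\le j\le n,\\(0,\ \chi x_{j-n+1})&\text{if }n<j\le i-1.\end{cases}$$
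On $\Sigma$ we have $\theta=d\tau-\sum_{j\ge2}x_j\,dy_j$, and therefore $dT-a\cdot db=\lambda\theta$. By Taylor's formula, this identity implies that $\Phi$ is Lipschitz. The map $(b,T)$ is a submersion at the origin, so we can take for $\gamma$ a small transversal disc. ∎

In all cases, we define the *cap* $c(\zeta)=(\gamma(\zeta),h(\zeta))$ and the *solid*
$$\Delta=\{(\gamma(\zeta),s):\zeta\in\mathbb B^i,\ 0\le s\le h(\zeta)\}.$$
The set $\{|h-s_0|\le\varepsilon\}$ is covered by $C\varepsilon^{1-i}$ Euclidean balls of radius $\varepsilon$. In a compact part of $\mathbb H^n$, a Euclidean ball of radius $\varepsilon$ is covered by $C/\varepsilon$ balls of radius $\varepsilon$ for $d$. Hence the cap has weight $w(i)$ and the solid has weight $i+2$.

### 4.3. The topological obstruction

**Proposition 4.3.** *Assume that $p$ is not in the exceptional range, that $k\ge2$, and that $\pi_{k-1}(\mathcal N)$ is nontrivial. Then (1) fails.*

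*Proof.* We apply Lemma 4.2 with $i=k$. Here $w=w(k)=\lfloor p\rfloor$. For $o\in\mathbb R^k$, we define a function $r_o$ and a map $\rho_o\colon\mathbb G\setminus\varpi^{-1}(o)\to\mathbb S^{k-1}$ as follows.

If $k\le n$, we set $r_o(z)=|z-o|$ and $\rho_o(z)=(z-o)/|z-o|$. If $k>n$ and $o=(b_0,T_0)$, we set
$$b'=b-b_0,\qquad T'=T-T_0-a\cdot b',\qquad r_o=(|b'|^4+T'^2)^{1/4},$$
and we let $\rho_o$ be the normalization of the vector $(b'/r_o,T'/r_o^2)$. The horizontal fields of $\mathbb G$ are $\partial_{a_j}$ and $\partial_{b_j}+a_j\partial_T$, so $|D_HT'|=|b'|\le r_o$.

In both cases, $|D_Hr_o|\le C$ and $|D_H\rho_o|\le C/r_o$, and the set $\{o:r_o(z)<\varepsilon\}$ has measure at most $C\varepsilon^w$. We choose $q$ with $p-1<q<w$. For every ball $B\subset\mathbb R^k$, we get
$$\int_B|\rho_o(z)-\rho_o(z')|^p\,do\le C\int_B\Bigl(\frac{d(z,z')}{r_o(z)}\Bigr)^q do\le C_B\,d(z,z')^q.$$

Let $f\colon\mathbb S^{k-1}\to\mathcal N$ be smooth and not null-homotopic, and set $u=f\circ\rho_o\circ\Phi$. For $o\ne0$, this map is constant outside a compact set. Since $q>p-1$, it satisfies $[u]<\infty$ for almost every $o$. We fix such an $o$ close to $\varpi(\Phi(\gamma(0)))$.

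Away from $\varpi^{-1}(o)$, the map $\rho_o$ is homotopic to $(\varpi-o)/|\varpi-o|$. Hence, for $g\in\Sigma$ small, $u$ is continuous near $g\gamma(\partial\mathbb B^k)$, and $u\circ g\gamma|_{\partial\mathbb B^k}$ is not null-homotopic.

Assume that $u=\operatorname{tr}U$ with $U\in\dot W^{1,p}(\Omega,\mathcal N)$. The cap has weight $w\le p$. By Lemma 4.1, (4.1) and (4.2), there are small $g$ and $\varepsilon$ for which $\Pi\circ U_\varepsilon\circ gc$ is defined on $\mathbb B^k$ and is uniformly close to $u\circ g\gamma$ on $\partial\mathbb B^k$. This is a contradiction. ∎

### 4.4. The analytical obstruction

**Proposition 4.4.** *If $\pi_i(\mathcal N)$ is infinite for some $1\le i\le\ell$, then (1) fails.*

We begin with a lemma that allows us to pass to a finite cover.

**Lemma 4.5.** *Let $n\ge2$ and $p>2$, let $\pi\colon\widetilde{\mathcal N}\to\mathcal N$ be a finite Riemannian covering, and let $\tilde u\colon\Sigma\to\widetilde{\mathcal N}$ be smooth. If $\pi\circ\tilde u$ has an extension in $\dot W^{1,p}(\Omega,\mathcal N)$, then $\tilde u$ has an extension in $\dot W^{1,p}(\Omega,\widetilde{\mathcal N})$.*

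*Proof.* We prolong the extension $U$ by $U(\xi,s)=\pi(\tilde u(\xi))$ for $s\le0$. Then $D_HU\in L^p_{\rm loc}(\mathbb H^n)$. We represent $U$ as the pointwise limit of a rapidly converging sequence of smooth approximations.

By Lemma 2.1, every closed horizontal polygon bounds a horizontal PL disc. By Fubini's theorem and Morrey's inequality, $U$ is continuous on almost every left translate of this disc. Thus $U$ sends almost every left translate of the polygon to a null-homotopic loop.

For $z\in\mathbb H^n$, we choose a horizontal polygon $\lambda_z$ from $0$ to $z$ of length at most $Cd(0,z)$, depending on $z$ in a Borel way. By Fubini's theorem, there is a point $z_0$ with $s(z_0)<0$ such that, for almost every $(z_1,z_2)$, the triangle formed by $z_0\lambda_{z_1}$, $z_0z_1\lambda_{z_2}$ and $z_0\lambda_{z_1z_2}$ is sent to a null-homotopic loop. We fix a lift of $U(z_0)$ and define $\widetilde U(z_0z_1)$ by lifting $U$ along $z_0\lambda_{z_1}$. Then
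$$d_{\widetilde{\mathcal N}}\bigl(\widetilde U(z),\widetilde U(zz_2)\bigr)\le\int_{z\lambda_{z_2}}|D_HU|\qquad\text{for almost every }(z,z_2).$$
This bounds the difference quotients of $\widetilde U$ in $L^p_{\rm loc}$. So $\widetilde U$ is a Sobolev lift of $U$, and $|D_H\widetilde U|=|D_HU|$.

Two Sobolev lifts on a connected open set agree either almost everywhere or almost nowhere, since the indicator function of their coincidence set is a Sobolev function. Among the finitely many lifts obtained from the different lifts of $U(z_0)$, one therefore equals $\tilde u(\xi)$ on $\{s<0\}$. Its trace is $\tilde u$. ∎

*Proof of Proposition 4.4.* Let $i$ be the least index for which $\pi_i(\mathcal N)$ is infinite. We have $i+2\le p$, so $w=w(i)<p$ and Lemma 4.1 applies to the solid $\Delta$ of dimension $i+1$.

The boundary map that we construct will be smooth. If $i\ge2$, then $n\ge2$ and $\pi_1(\mathcal N)$ is finite. By Lemma 4.5, we may in that case replace $\mathcal N$ by its universal cover.

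**Step 1. Oscillating boundary maps.** If $i=1$, the universal cover of $\mathcal N$ is not compact and contains a minimizing geodesic line. We let $f\colon\mathbb G=\mathbb R\to\mathcal N$ be its projection, parametrized by arc length.

If $i\ge2$, Serre's theorem [Se] gives $\pi_i(\mathcal N)\otimes\mathbb Q\simeq H_i(\mathcal N;\mathbb Q)\ne0$. There are thus a smooth map $f_0\colon\mathbb S^i\to\mathcal N$ and a closed $i$-form $\alpha$ on $\mathcal N$ with $\int_{\mathbb S^i}f_0^*\alpha=1$. Let $\kappa$ be the pull-back by $\varpi$ of the volume form of $\mathbb R^i$. It is closed and left-invariant, and $\delta_L^*\kappa=L^w\kappa$.

On the quotient of $\mathbb G$ by its integer lattice, $\kappa$ is Poincaré dual, up to sign, to the image of $\varpi^{-1}(0)$. For $\mathbb G=\mathbb H^{i-1}$, one checks this by pairing with invariant forms, which compute the cohomology by Nomizu's theorem [N]. This image is a point or an embedded torus with trivial normal bundle. Composing its Pontryagin–Thom map with $f_0$, we get a smooth periodic map $f\colon\mathbb G\to\mathcal N$ such that
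$$f^*\alpha=\pm\kappa+d\vartheta$$
for a smooth periodic $(i-1)$-form $\vartheta$.

In both cases, we set $u_L=f\circ\delta_L\circ\Phi$ for $L\ge1$. This map equals $f(0)$ outside a fixed compact set and is $CL$-Lipschitz. It satisfies
$$|D_Hu_L|\le CL,\qquad|\partial_tu_L|\le CL^2,\qquad[u_L]^p\le CL^{p-1},\tag{4.4}$$
where only the fields tangent to $\Sigma$ are involved. If $i\ge2$, the form $(\delta_L\circ\Phi)^*\vartheta$ is $O(L^{w-1})$. For large $L$ and for $g$ in a fixed small ball $B\subset\Sigma$ around the origin, Stokes' formula then gives
$$\Bigl|\int_{\mathbb B^i}(u_L\circ g\gamma)^*\alpha\Bigr|\ge L^w/C.\tag{4.5}$$

**Step 2. A lower bound for extensions.** We fix a large radius $R_0$. Let $U\in\dot W^{1,p}(\Omega,\mathcal N)$ have trace $u_L$ on $\Sigma\cap B(0,R_0)$. We claim that for large $L$,
$$E:=\int_{\Omega\cap B(0,R_0)}|D_HU|^p\ge L^p/C.\tag{4.6}$$
The proof counts the places where the regularizations of $U$ leave a neighbourhood of $\mathcal N$, as in the degree estimates of [BBM].

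By (4.3), and since $|\{|h-s_0|\le\varepsilon\}|\le C\varepsilon$, we have
$$\int_B\int_{\mathbb B^i}e_\varepsilon(gc(\zeta))\,d\zeta\,dg\le C\varepsilon^pE.\tag{4.7}$$
Let $\chi$ be a smooth cut-off function with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. We set
$$V_\varepsilon(\xi,s)=\chi(s/\varepsilon)\,u_L(\xi)+(1-\chi(s/\varepsilon))\,U_\varepsilon(\xi,s),$$
so that $V_\varepsilon=u_L$ on $\Sigma$. We choose $\varepsilon_1$ to be a small constant times $1/L$. By (4.1), (4.2) and (4.4), we have on $g\Delta$, for $g\in B$ and $\varepsilon\le\varepsilon_1$,
$$\begin{gathered}\operatorname{dist}(V_\varepsilon,\mathcal N)\le Ce_\varepsilon^{1/p}+\eta/2,\\ \varepsilon|D_HV_\varepsilon|+\varepsilon^2|\partial_tV_\varepsilon|+\varepsilon|\partial_\varepsilon V_\varepsilon|\le C\min\{1,e_\varepsilon^{1/p}\}+C\,\mathbf 1_{\{s\le\varepsilon\}}.\end{gathered}\tag{4.8}$$
By Lemma 4.1, there is a sequence $\varepsilon\to0$ along which, for almost every $g\in B$, the set $V_\varepsilon(g\Delta)$ eventually lies in the $\eta$-neighbourhood of $\mathcal N$. For such $g$ and $\varepsilon$, the map $\Pi\circ V_\varepsilon\circ gc$ is homotopic to $u_L\circ g\gamma$ relative to $\partial\mathbb B^i$.

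If $i=1$, the path $\Pi\circ V_\varepsilon\circ gc$ therefore has length at least $2L$. As $c$ is horizontal, (4.8) gives
$$2L\le C+C\varepsilon^{-1}\int_{\mathbb B^1}e_\varepsilon(gc(\zeta))^{1/p}\,d\zeta.$$
Fatou's lemma, Hölder's inequality and (4.7) yield $L\le C+CE^{1/p}$, which proves (4.6).

If $i\ge2$, let $\bar\alpha$ be a compactly supported smooth form on $\mathbb R^\nu$ that equals $\Pi^*\alpha$ on the $\eta$-neighbourhood of $\mathcal N$. By the homotopy above, the integral in (4.5) equals $\int_{\mathbb B^i}(V_\varepsilon\circ gc)^*\bar\alpha$. We apply Stokes' formula to the map $(\zeta,\varepsilon')\mapsto V_{\varepsilon'}(gc(\zeta))$ on $\mathbb B^i\times[\varepsilon,\varepsilon_1]$.

The lateral boundary does not contribute, because there the map does not depend on $\varepsilon'$. By (4.8), the pull-back of $d\bar\alpha$ vanishes unless $e_{\varepsilon'}\ge1/C$. In the invariant frame, each term of a pull-back contains at most one factor $\partial_tV_{\varepsilon'}$, and none when the cap is horizontal. So the pull-back of $d\bar\alpha$ is bounded by $C\varepsilon'^{-w-1}e_{\varepsilon'}$, and the pull-back of $\bar\alpha$ at $\varepsilon'=\varepsilon_1$ is bounded by $C\varepsilon_1^{-w}(e_{\varepsilon_1}^{i/p}+\mathbf 1_{\{h\le\varepsilon_1\}})$. Hence
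$$L^w\le C\varepsilon_1^{-w}\Bigl(\varepsilon_1+\int_{\mathbb B^i}e_{\varepsilon_1}(gc(\zeta))^{i/p}\,d\zeta\Bigr)+C\int_0^{\varepsilon_1}\int_{\mathbb B^i}\frac{e_{\varepsilon'}(gc(\zeta))}{\varepsilon'^{\,w+1}}\,d\zeta\,d\varepsilon'.$$
We average over $g\in B$. Using (4.7), Hölder's inequality and $w<p$, we find
$$1\le C\bigl(L^{-1}+(L^{-p}E)^{i/p}+L^{-p}E\bigr),$$
which proves (4.6).

**Step 3. Conclusion.** Let $L_j=2^j$ and define $r_j$ by $r_j^{Q-p}L_j^p=1$. We choose points $\xi_j\in\Sigma$ tending to infinity such that the balls $B(\xi_j,R_0r_j)$ are disjoint. We set
$$u(\xi)=u_{L_j}\bigl(\delta_{1/r_j}(\xi_j^{-1}\xi)\bigr)\quad\text{on }\Sigma\cap B(\xi_j,R_0r_j),$$
and $u=f(0)$ elsewhere. The map $u$ is smooth.

Both energies scale by the factor $r^{Q-p}$ under dilations, and each pair of points meets at most two of the balls. By (4.4),
$$[u]^p\le C\sum_jr_j^{Q-p}L_j^{p-1}=C\sum_j2^{-j}<\infty.$$
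By (4.6), an extension of $u$ would have energy at least $1/C$ in $\Omega\cap B(\xi_j,R_0r_j)$ for every large $j$. Thus $u$ has no extension in $\dot W^{1,p}(\Omega,\mathcal N)$. ∎

*Proof of (1) $\Rightarrow$ (3).* By Proposition 4.4, the groups $\pi_1(\mathcal N),\dots,\pi_\ell(\mathcal N)$ are finite. In the exceptional range, $\ell=k-1$ and this is (3). Otherwise $\ell=k-2$, and $\pi_{k-1}(\mathcal N)$ is trivial by Proposition 4.3. This completes the proof of Theorem 1.1. ∎
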